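# Secrecy Capacity Region of Broadcast Channels with Two Confidential Messages: Neither Classical Bound Is Tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete memoryless broadcast channel in which each of two receivers must decode its own message and learn nothing about the other. It has been open whether the inner bound or the outer bound given by Liu, Marić, Spasojević and Yates in 2008 is the secrecy capacity region. We show that neither is. We derive a new outer bound by passing the converse through a third output. It yields the secrecy capacity region of every product of two inversely semi-deterministic channels, and on one such product it is strictly smaller than the classical outer bound. We then give an explicit channel on which coding over two letters beats the classical inner bound. On a fixed input alphabet, no fixed number of letters repairs that bound. The same examples show that the two classical bounds for the interference channel with confidential messages are not tight either.

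## I. Introduction

Shannon [1] gave secrecy its information-theoretic meaning and showed that, over a noiseless public channel, it requires a key as long as the message. Wyner [2] found that channel noise can replace the key when the eavesdropper's observation is a degraded version of the receiver's. Csiszár and Körner [3] removed the degradedness assumption and obtained a single-letter formula for every broadcast channel (BC) with one confidential message.

With two confidential messages, each receiver is the eavesdropper of the other. The secrecy capacity region of this model is unknown in general.

### Related works

Liu, Marić, Spasojević and Yates [4] gave an inner bound based on double binning and an outer bound based on the Csiszár–Körner sum identity. They did so for both the BC and the interference channel. Later works added a common message and partial secrecy [5], prescribed leakage rates [6], and quantum outputs [7]. The inner bound is optimal for semi-deterministic BCs [8] and for Gaussian MIMO BCs [9]. To our knowledge, neither bound of [4] has been shown to be loose.

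More is known without secrecy. Geng, Gohari, Nair and Yu [10] used products of reversely semi-deterministic channels to show that the UV outer bound is not tight. Gohari and Nair [11] developed outer bounds with auxiliary receivers. Two-letter constructions disproved the optimality of the Han–Kobayashi region [12] and, recently, of Marton's region [13]. These results do not cover the present model, whose rates contain leakage terms and pay for the dependence between codewords twice.

Our starting point is the work of Benammar and Piantanida [14] on the BC with an *external* eavesdropper. They handle three outputs by applying the sum identity to several pairs of them, and handle product channels by conditioning on a whole output sequence of one component. They also evaluate a binary example by comparing power series of binary entropies term by term. We use these ideas in a model that has no third terminal, by supplying the third output ourselves.

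### Main contributions

We settle the tightness of the bounds of [4] in the negative. More precisely, we obtain:

1. An outer bound with an auxiliary output, which is never weaker than that of [4]. It is a secrecy counterpart of the bounds in [11].
2. The secrecy capacity region of the product of two inversely semi-deterministic BCs. As in [10], this class separates the new outer bound from the old one.
3. A channel whose single-letter inner bound has sum-rate exactly $18$ bits, while two letters achieve more than $18.0066$ bits per use.
4. For every $n$, a channel with $256$ input letters on which the $n$-letter inner bound is not the secrecy capacity region.

Section II presents the model and the general results, and Section III treats product channels. Section IV introduces the channels that separate the bounds. Sections V and VI contain the main proofs, and Section VII concludes.

### Notations

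Logarithms are to base 2, except for $\ln$. We write $[n]=\{1,\dots,n\}$ and $Z_{\mathcal S}=(Z_i)_{i\in\mathcal S}$. Markov chains are written $U-X-Y$. For two outputs $Y,Y'$, let
$$\delta_{YY'}(V|U)=I(V;Y|U)-I(V;Y'|U).$$

A *sign* is a $\{\pm1\}$-valued random variable. The *deficit* of a vector $Z$ of $k$ signs given $F$ is $d(Z|F)=k-H(Z|F)$. With $h_2$ the binary entropy function, a sign of mean $t$ has deficit
$$\phi(t)=1-h_2\Big(\frac{1-t}{2}\Big)=\frac1{\ln 2}\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}.\tag{1}$$
Appendix A collects the properties of deficits that we use.

## II. System Model and Secrecy Capacity Bounds

### A. The broadcast channel with confidential messages

The channel $P_{Y_1Y_2|X}$ is memoryless and has finite alphabets.

- A code of length $n$ has independent uniform messages $M_1,M_2$, a stochastic encoder producing $X^n$, and decoders that estimate $M_j$ from $Y_j^n$.
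- A pair $(R_1,R_2)$ is achievable if some sequence of codes with asymptotic rates at least $R_1,R_2$ has vanishing error probability and satisfies $I(M_1;Y_2^n)+I(M_2;Y_1^n)=o(n)$.
- The secrecy capacity region $\mathcal C$ is the closure of the set of achievable pairs. Its largest sum-rate is $C_{\rm sum}$.

### B. Known bounds

For finite auxiliary variables with $(U,V_1,V_2)-X-(Y_1,Y_2)$, put
$$\begin{aligned}
r_1&=I(V_1;Y_1|U)-I(V_1;V_2Y_2|U),\\
r_2&=I(V_2;Y_2|U)-I(V_2;V_1Y_1|U).
\end{aligned}\tag{2}$$
Let $\mathcal R_{\rm in}$ be the closure of the set of pairs with $0\le R_j\le r_j$ for some such variables. Define $\mathcal R_{\rm out}$ in the same way from the constraints
$$\begin{aligned}
R_1&\le\min\{\delta_{Y_1Y_2}(V_1|U),\ \delta_{Y_1Y_2}(V_1|UV_2)\},\\
R_2&\le\min\{\delta_{Y_2Y_1}(V_2|U),\ \delta_{Y_2Y_1}(V_2|UV_1)\}.
\end{aligned}\tag{3}$$
It is proved in [4] that $\mathcal R_{\rm in}\subseteq\mathcal C\subseteq\mathcal R_{\rm out}$.

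Applying the inner bound to $n$ channel uses and dividing by $n$ gives a region $\mathcal R^{(n)}_{\rm in}\subseteq\mathcal C$. We denote its largest sum-rate by $R^{(n)}_{\rm sum}$.

### C. Outer bound on the secrecy capacity region

**Theorem 1 (Outer bound).** *For every channel $P_{J|X}$ with finite output, $\mathcal C$ lies in the closure of the set of real pairs satisfying*
$$\begin{aligned}
R_1&\le\delta_{Y_1J}(V_1|U)+\delta_{JY_2}(V_1|U'),\\
R_1&\le\delta_{Y_1J}(V_1|UV_2)+\delta_{JY_2}(V_1|U'V_2),\\
R_2&\le\delta_{Y_2J}(V_2|U')+\delta_{JY_1}(V_2|U),\\
R_2&\le\delta_{Y_2J}(V_2|U'V_1)+\delta_{JY_1}(V_2|UV_1),
\end{aligned}\tag{4}$$
*together with*
$$\begin{aligned}
R_1&\le\delta_{Y_1J}(V_1|U)+\delta_{JY_2}(V_1|U'V_2),\\
R_2&\le\delta_{Y_2J}(V_2|U')+\delta_{JY_1}(V_2|UV_1),
\end{aligned}\tag{5}$$
*for some $(U,U',V_1,V_2)-X-(Y_1,Y_2,J)$.*

*Proof.* See Section V. ∎

The choice $J=Y_2$ returns the constraints (3). The improvement comes from (5), where the conditioning on the other user's variable is switched on at $J$.

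### D. Inner bound on the secrecy capacity region

**Theorem 2 (The inner bound is not tight).** *For every $n\ge1$ there is a BC with $256$ input letters such that $R^{(k)}_{\rm sum}<C_{\rm sum}$ for all $k\le n$.*

*Proof.* Take $m=3$ and $\epsilon=1/(36n^22^n)$ in parts 2 and 3 of Theorem 5 below. ∎

## III. Secrecy Capacity of the Product of Two Inversely Semi-Deterministic Channels

Let $X=(X_a,X_b)$ and $Y_j=(Y_{ja},Y_{jb})$, where the components $a$ and $b$ are independent channels. Assume that $Y_{2a}$ is a function of $X_a$ and that $Y_{1b}$ is a function of $X_b$. The other two outputs are arbitrary.

**Theorem 3 (Secrecy capacity region of the product).** *For such a channel $\mathcal C=\mathcal R_{\rm in}$, and this region consists of the nonnegative pairs satisfying*
$$\begin{aligned}
R_1&\le\delta_{Y_{1a}Y_{2a}}(V_a|U_a)+H(Y_{1b}|U_bV_bY_{2b}),\\
R_2&\le\delta_{Y_{2b}Y_{1b}}(V_b|U_b)+H(Y_{2a}|U_aV_aY_{1a}),
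\end{aligned}\tag{6}$$
*for some input p.m.f. $P_{U_aV_aX_a}P_{U_bV_bX_b}$.*

*Proof.* For achievability, take $U=(U_a,U_b)$, $V_1=(V_a,Y_{1b})$ and $V_2=(Y_{2a},V_b)$. Then (2) becomes the right-hand side of (6).

For the converse, use Theorem 1 with $J=(Y_{2a},Y_{1b})$. Set $U_a=(U,Y_{1b})$ and $V_a=V_1$, so that $(U_a,V_a)-X_a-(Y_{1a},Y_{2a})$. Since $Y_1$ and $J$ share $Y_{1b}$, the chain rule gives
$$\delta_{Y_1J}(V_1|U)=\delta_{Y_{1a}Y_{2a}}(V_a|U_a)$$
and
$$\begin{aligned}
\delta_{JY_1}(V_2|UV_1)&=I(V_2;Y_{2a}|U_aV_a)-I(V_2;Y_{1a}|U_aV_a)\\
&\le I(V_2;Y_{2a}|U_aV_aY_{1a})\le H(Y_{2a}|U_aV_aY_{1a}).
\end{aligned}$$
The other two terms of (5) are treated symmetrically, with $U_b=(U',Y_{2a})$ and $V_b=V_2$. Hence (5) implies (6).

Each term of (6) involves only one component, so the two triples may be taken independent. The support lemma bounds the auxiliary alphabets in the usual way, so the region is closed. ∎

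## IV. The Masked Broadcast Channel

### A. The channel

Fix an integer $m\ge3$, a number $\epsilon\in(0,1)$, and $\theta\in\{0,\frac12\}$. The input of the channel $\mathcal W(m,\epsilon,\theta)$ is
$$X=(K_1,K_2,A,B),\qquad K_1,K_2\in\{\pm1\}^m,\quad A,B\in\{\pm1\}.$$
At each use, the channel draws the following, independently of each other and of the input:

- two indices $L_1,L_2$, uniform on $[m]$;
- a flag $E$, equal to $1$ with probability $\epsilon$ and to $0$ otherwise;
- a hidden coin, which sets $G=A$ with probability $\theta$ and $G=B$ otherwise.

The outputs are $Y_1=(K_1,E,L_1,Z_1)$ and $Y_2=(K_2,L_2,Z_2)$, where
$$Z_1=\begin{cases}G,&E=1,\\ B\,K_2(L_1),&E=0,\end{cases}\qquad Z_2=A\,K_1(L_2).$$

Each user thus has a private link of $m$ bits. One bit of each link leaks to the other user, masked by $A$ or $B$. Uniform masks give the rate pair $(m,m)$. User 1 can gain rate through $G$ by putting information into the masks, but this weakens them.

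Over $n$ uses, the set $\mathcal S=\{i:E_i=1\}$ has probability $\pi(\mathcal S)=\epsilon^{|\mathcal S|}(1-\epsilon)^{n-|\mathcal S|}$. Let $\kappa=1-2/m$. For a p.m.f. $P$ of $(A^n,B^n)$, define
$$\Psi_n(P)=\sum_{\mathcal S\subseteq[n]}\pi(\mathcal S)\big[d(G_{\mathcal S})-\kappa\,d(B_{\mathcal S^c}|G_{\mathcal S})\big]-\kappa\,d(A^n).\tag{7}$$

The first lemma removes all auxiliary variables from the inner bound.

**Lemma 1.** *We have $R^{(n)}_{\rm sum}\le 2m+\frac1n\max_P\Psi_n(P)$.*

The second describes the coding schemes that we use.

**Lemma 2.** *Let $W$ be a uniform sign, jointly distributed with $(A^N,B^N)$. Suppose that, given $W=w$:*

*(i) $A^N$ is uniform;*

*(ii) for each $\mathcal S\subseteq[N]$, the product of all entries of $(G_{\mathcal S},B_{\mathcal S^c})$ has mean $w\rho_{\mathcal S}$, and every nonempty proper subproduct has mean zero.*

*Then $\mathcal R^{(N)}_{\rm in}$ contains the pair*
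$$R_1=m+\frac{\epsilon^N}{N}\phi(\rho_{[N]}),\qquad R_2=m-\frac1N\sum_{\mathcal S\ne[N]}\pi(\mathcal S)\phi(\rho_{\mathcal S}).$$

Both lemmas are proved in Section VI. Uniform masks independent of $W$ give $R^{(n)}_{\rm sum}\ge2m$. Therefore
$$\Psi_n\le0\quad\Longrightarrow\quad R^{(n)}_{\rm sum}=2m.\tag{8}$$
For $n=1$, with $x=\mathbb E A$ and $y=\mathbb E B$, definition (7) reads
$$\Psi_1=\epsilon\,\phi\big(\theta x+(1-\theta)y\big)-\kappa(1-\epsilon)\phi(y)-\kappa\,\phi(x).\tag{9}$$

### B. The classical outer bound is not tight

**Theorem 4.** *The channel $\mathcal W(3,\frac14,0)$ has $C_{\rm sum}=6$, whereas $(\frac{13}4,3)\in\mathcal R_{\rm out}$.*

*Proof.* For $\theta=0$, the channel is a product as in Section III, with $X_a=(K_2,B)$ and $X_b=(K_1,A)$. Theorem 3 gives $C_{\rm sum}=R^{(1)}_{\rm sum}$. By (9), $\Psi_1=-\phi(x)/3\le0$, so $C_{\rm sum}=6$.

Now take $X$ uniform and $U$ constant. Let $V_1=(K_1,B)$ and $V_2=(K_2,A')$, where $A'$ is $A$ erased with probability $\frac14$. The terms of (3) are
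$$\begin{aligned}
\delta_{Y_1Y_2}(V_1)&=\tfrac{13}4-0,&\qquad\delta_{Y_1Y_2}(V_1|V_2)&=4-\tfrac34,\\
\delta_{Y_2Y_1}(V_2)&=3-0,&\delta_{Y_2Y_1}(V_2|V_1)&=\tfrac{15}4-\tfrac34.
\end{aligned}$$
Hence $(\frac{13}4,3)\in\mathcal R_{\rm out}$. ∎

On $k$ parallel copies of this channel the gap is at least $k/4$ bits, so the loss of the classical outer bound is unbounded.

### C. The classical inner bound is not tight

From now on $\theta=\frac12$. We need two inequalities, proved in Appendices B and C.

**Lemma 3.** *If $\alpha,\beta>0$ and $1/\alpha+1/\beta\le4$, then for all $x,y\in[-1,1]$,*
$$\phi\Big(\frac{x+y}2\Big)\le\alpha\,\phi(x)+\beta\,\phi(y).$$

**Lemma 4.** *If $\epsilon\le1/(36n^22^n)$, then $\Psi_n\le0$.*

**Theorem 5.** *The channels $\mathcal W(m,\epsilon,\frac12)$ have the following properties.*

1. *For $m=9$ and $\epsilon=0.7$, we have $R^{(1)}_{\rm sum}=18$ and $R^{(2)}_{\rm sum}>18.0066$.*
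2. *For all $m\ge3$ and $\epsilon\in(0,1)$, we have $C_{\rm sum}>2m$.*
3. *If $\epsilon\le1/(36n^22^n)$, then $R^{(k)}_{\rm sum}=2m$ for all $k\le n$.*

*Proof.* **Part 1.** Apply Lemma 3 with $\alpha=\kappa/\epsilon=10/9$ and $\beta=\kappa(1-\epsilon)/\epsilon=1/3$. These satisfy $1/\alpha+1/\beta=3.9\le4$. By (9), $\Psi_1\le0$, and (8) gives $R^{(1)}_{\rm sum}=18$.

For two letters, let $W,A_1,A_2$ be independent uniform signs and set
$$B_1=WA_2,\qquad B_2=WA_1.$$
Given $W=w$, every single sign has mean zero, and so do $A_1A_2$ and $B_1B_2$. Moreover $A_1B_2=B_1A_2=w$. Since $\mathbb E[G_i|A^2,B^2,W]=(A_i+B_i)/2$ and the coins are independent, Lemma 2 applies with
$$\rho_{\{1,2\}}=\rho_{\{1\}}=\rho_{\{2\}}=\tfrac12,\qquad\rho_\emptyset=0.$$
As $\phi(\frac12)=1-h_2(\frac14)>0.1887$, we obtain
$$R^{(2)}_{\rm sum}\ge18+\tfrac12\big[\epsilon^2-2\epsilon(1-\epsilon)\big]\phi(\tfrac12)=18+0.035\,\phi(\tfrac12)>18.0066.$$

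**Part 2.** For $N\ge2$, let
$$P(a^N,b^N|w)=4^{-N}\Big(1+\frac wN\sum_{i=1}^N b_i\prod_{j\ne i}a_j\Big).$$
This is a p.m.f. Under it, the $N$ monomials $B_i\prod_{j\ne i}A_j$ have mean $w/N$, and all other nonconstant multilinear monomials have mean zero. Expanding $\prod_{i\in\mathcal S}\frac{A_i+B_i}2\prod_{i\notin\mathcal S}B_i$ shows that Lemma 2 applies with
$$\rho_{\mathcal S}=\begin{cases}2^{-N},&|\mathcal S|=N,\\ \frac2N\,2^{-N},&|\mathcal S|=N-1,\\ 0,&\text{otherwise.}\end{cases}$$
By (1), $\phi(ct)\le c^2\phi(t)$ for $0\le c\le1$. Consequently
$$\begin{aligned}
N\big(R^{(N)}_{\rm sum}-2m\big)&\ge\epsilon^N\phi(2^{-N})-N\epsilon^{N-1}(1-\epsilon)\,\phi\big(\tfrac2N2^{-N}\big)\\
&\ge\epsilon^{N-1}\phi(2^{-N})\Big[\epsilon-\frac{4(1-\epsilon)}N\Big].
\end{aligned}$$
The last expression is positive once $N>4(1-\epsilon)/\epsilon$.

**Part 3.** The hypothesis of Lemma 4 holds for every $k\le n$, so (8) applies. ∎

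**Remark.** In part 2, the $N$ biased monomials add up inside the single product $G_1\cdots G_N$ that carries the extra rate. They leak one at a time, through $N$ different sets $\mathcal S$. Since $\phi$ is nearly quadratic, the gain scales as $N^2$ and the leakage only as $N$.

### D. The interference channel with confidential messages

Here transmitter $j$ knows only $M_j$ and sends $X_j$. The bounds of [4] are again (2) and (3), with $X_j$ generated from $V_j$ alone. In the inner bound, $V_1$ and $V_2$ are also required to be independent given $U$.

**Corollary 1.** *For the interference channel with confidential messages, the outer bound of [4] is not tight, and no fixed multi-letter extension of the inner bound of [4] is tight.*

*Proof.* In Theorem 4, take $X_1=(K_1,B)$ and $X_2=(K_2,A)$. Every interference code is a broadcast code, so the sum capacity is at most $6$. The variables that give $(\frac{13}4,3)$ have the required form.

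In Theorem 5, take $X_1=(K_1,A,B)$ and $X_2=K_2$. The $n$-letter inner bound is contained in that of the BC. The variables used for Lemma 2 in Section VI-C have the required form, so the rates above $2m$ remain achievable. ∎

## V. Proof of Theorem 1: Outer Bound

### A. Multi-letter constraints

Consider a sequence of codes achieving $(R_1,R_2)$, and generate $J^n$ from $X^n$ through the memoryless channel $P_{J|X}$. Fano's inequality, secrecy, and the independence of the messages give
$$nR_1-o(n)\le I(M_1;Y_1^n)\le I(M_1;Y_1^n|M_2),$$
$$I(M_1;Y_2^n)\le I(M_1;Y_2^n|M_2)\le I(M_1;Y_2^n)+H(M_2|Y_2^n)=o(n).$$

Write $\Delta_{YY'}(M|F)=I(M;Y^n|F)-I(M;Y'^n|F)$. Up to $o(n)$, the quantity $nR_1$ is then at most each of
$$\begin{gathered}
\Delta_{Y_1J}(M_1)+\Delta_{JY_2}(M_1),\\
\Delta_{Y_1J}(M_1|M_2)+\Delta_{JY_2}(M_1|M_2),\\
\Delta_{Y_1J}(M_1)+\Delta_{JY_2}(M_1|M_2).
\end{gathered}$$
Indeed, the terms in $J^n$ cancel in the first two expressions. In the third they leave $I(M_1;J^n|M_2)-I(M_1;J^n)\ge0$. Exchanging the users gives three bounds on $nR_2$.

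### B. Single-letter constraints

Let $Q$ be uniform on $[n]$ and independent of everything else. Define
$$U=(Q,Y_1^{Q-1},J_{Q+1}^n),\qquad U'=(Q,J^{Q-1},Y_{2,Q+1}^n),\qquad V_j=M_j,$$
and let $(X,Y_1,Y_2,J)$ be the letters at time $Q$. The required Markov chain holds because the channel is memoryless.

Apply the sum identity (13) to the pair $(Y_1,J)$, and separately to the pair $(J,Y_2)$. For $M\in\{M_1,M_2\}$, and $F$ either constant or the other message,
$$\Delta_{Y_1J}(M|F)=n\,\delta_{Y_1J}(M|UF),\qquad\Delta_{JY_2}(M|F)=n\,\delta_{JY_2}(M|U'F).$$
Both $\Delta$ and $\delta$ change sign when the two outputs are exchanged. The six bounds therefore become (4) and (5), up to $o(1)$. ∎

## VI. Proofs of Lemmas 1 and 2: Inner Bound

### A. A masking inequality

**Lemma 5.** *Let $K=(K_i(l))_{i\in\mathcal I,\,l\in[m]}$ and $S=(S_i)_{i\in\mathcal I}$ be arrays of signs, and let $F$ be any random variable. Let $L$ be uniform on $[m]^{\mathcal I}$ and independent of $(K,S,F)$. Then*
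$$d\big((S_iK_i(L_i))_{i\in\mathcal I}\,\big|\,F,L\big)\le\frac1m\big[d(K|F)+d(S|K,F)\big].$$

*Proof.* Let $T$ be the array with entries $T_i(l)=S_iK_i(l)$. Fix $(l_i)\in[m]^{\mathcal I}$. The $m$ vectors $(T_i(l_i+s))_{i\in\mathcal I}$, with $s\in[m]$ and addition modulo $m$, partition $T$. By superadditivity, their deficits given $F$ sum to at most
$$d(T|F)\le d(T,S|F)=d(K,S|F)=d(K|F)+d(S|K,F).$$
Averaging over $(l_i)$ gives the claim. ∎

### B. Proof of Lemma 1

We bound $r_1+r_2$ for $n$ channel uses. This sum is an average over the values of $U$, so we may take $U$ constant. In this subsection $K_j,Y_j,Z_j$ denote whole sequences of length $n$.

**1) The private links can be given to their users.** Replace $V_2$ by $(V_2,K_2)$. This leaves $r_1$ unchanged, because $K_2$ is part of $Y_2$. It changes $r_2$ by
$$H(K_2|V_2)-I(K_2;V_1Y_1|V_2)\ge0.$$
The same argument applies to user 1. We may thus assume that $K_j$ is a function of $V_j$.

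**2) Passing to deficits.** Put $V=(V_1,V_2)$, $N_1=(E^n,L_1^n)$ and $N_2=L_2^n$. The pair $(N_1,N_2)$ is independent of $(V,X^n,G^n)$. By (14),
$$\begin{aligned}
I(V_1;Y_1)&\le H(K_1)+d(Z_1|V_1N_1),\\
I(V_1;V_2Y_2)&=I(V_1;V_2)+d(Z_2|VN_2)-d(Z_2|V_2N_2).
\end{aligned}$$
Moreover,
$$H(K_1)-I(V_1;V_2)\le H(K_1|V_2)=mn-d(K_1|V_2).$$
Adding the symmetric bound for user 2 yields
$$r_1+r_2\le2mn+\Lambda_1+\Lambda_2,\tag{10}$$
where
$$\begin{aligned}
\Lambda_1&=2d(Z_1|V_1N_1)-d(Z_1|VN_1)-d(K_2|V_1),\\
\Lambda_2&=2d(Z_2|V_2N_2)-d(Z_2|VN_2)-d(K_1|V_2).
\end{aligned}$$

**3) The term $\Lambda_2$.** Since $V$ determines $K_1$, we have $d(Z_2|VN_2)=d(A^n|V)$. Lemma 5 gives
$$d(Z_2|V_2N_2)\le\frac1m\big[d(K_1|V_2)+d(A^n|V)\big].$$
Hence
$$\Lambda_2\le-\kappa\,d(A^n|V).\tag{11}$$

**4) The term $\Lambda_1$.** Condition on the set $\mathcal S$. The deficit of $Z_1$ given $(V,L_1^n)$ is then
$$d(G_{\mathcal S}|V)+d(B_{\mathcal S^c}|G_{\mathcal S}V).$$
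By the chain rule and Lemma 5 with $F=(G_{\mathcal S},V_1)$, its deficit given $(V_1,L_1^n)$ is at most
$$d(G_{\mathcal S}|V_1)+\frac1m\big[d(K_2|G_{\mathcal S}V_1)+d(B_{\mathcal S^c}|G_{\mathcal S}V)\big].$$
Now (14) gives
$$\begin{gathered}
d(K_2|G_{\mathcal S}V_1)=d(K_2|V_1)+I(K_2;G_{\mathcal S}|V_1),\\
d(G_{\mathcal S}|V_1)+I(K_2;G_{\mathcal S}|V_1)=d(G_{\mathcal S}|V_1K_2)\le d(G_{\mathcal S}|V).
\end{gathered}$$
So the deficit given $(V_1,L_1^n)$ is at most
$$d(G_{\mathcal S}|V)+\frac1m\big[d(K_2|V_1)+d(B_{\mathcal S^c}|G_{\mathcal S}V)\big].$$
Averaging over $\mathcal S$ and dropping the term $-\kappa\,d(K_2|V_1)\le0$, we get
$$\Lambda_1\le\sum_{\mathcal S}\pi(\mathcal S)\big[d(G_{\mathcal S}|V)-\kappa\,d(B_{\mathcal S^c}|G_{\mathcal S}V)\big].\tag{12}$$

Since $V-(A^n,B^n)-G^n$, the right-hand sides of (11) and (12) add up to $\sum_vP_V(v)\Psi_n(P_{A^nB^n|V=v})$. With (10), this proves the lemma. ∎

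### C. Proof of Lemma 2

Let $K_1^N,K_2^N$ be uniform, independent of each other and of $(W,A^N,B^N)$. Take $U$ constant, $V_1=(K_1^N,W)$ and $V_2=K_2^N$.

By (i), $Z_2^N$ is uniform given $(V_1,V_2,L_2^N)$. Therefore
$$I(V_1;V_2Y_2^N)=0,\qquad I(V_2;Y_2^N)=mN.$$

For receiver 1, fix $\mathcal S$ and $L_1^N$. The deficit of $Z_1^N$ takes the following values.

- Given $(V_1,V_2)$, it equals $\phi(\rho_{\mathcal S})$, by (ii) and Appendix A.
- Given $V_1$, it equals $\phi(\rho_{[N]})$ if $\mathcal S=[N]$. Otherwise it is zero, because $G_{\mathcal S}$ is uniform and the remaining entries are multiplied by independent uniform signs.
- Given $K_1^N$, it is always zero, because $W$ has mean zero.

By (14),
$$I(V_1;Y_1^N)=mN+\epsilon^N\phi(\rho_{[N]}),\qquad I(V_2;V_1Y_1^N)=\sum_{\mathcal S\ne[N]}\pi(\mathcal S)\phi(\rho_{\mathcal S}).$$
Substituting in (2) and dividing by $N$ gives the stated rates, both of which are positive. ∎

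## VII. Summary and Discussion

Neither bound of [4] is the secrecy capacity region, for either the broadcast or the interference channel. A converse through a third output improves the outer bound and solves products of inversely semi-deterministic BCs. One such product becomes a counterexample to the inner bound when a single output symbol is allowed to mix its two components. In that family, the number of letters needed to exceed the sum-rate $2m$ grows without bound as $\epsilon\to0$.

We have not found a computable formula for the general region, nor the exact capacity of $\mathcal W(m,\epsilon,\frac12)$. The channel in Theorem 2 depends on $n$ through $\epsilon$. Whether one fixed channel defeats all finite extensions of the inner bound remains open.

## Appendix A: Useful Notions and Results

**Sum identity [3].** For any $(M,F,Y^n,J^n)$, with $U_i=(Y^{i-1},J_{i+1}^n)$,
$$I(M;Y^n|F)-I(M;J^n|F)=\sum_{i=1}^n\big[I(M;Y_i|U_iF)-I(M;J_i|U_iF)\big].\tag{13}$$
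The $i$-th summand equals $s_i-s_{i-1}$, where $s_i=I(M;Y^iJ_{i+1}^n|F)$, so the sum telescopes.

**Deficits.** A deficit is nonnegative. It is unchanged by a bijection of $\{\pm1\}^k$, even one that depends on the conditioning variable. Also,
$$\begin{aligned}
d(Z,Z'|F)&=d(Z|F)+d(Z'|ZF),\\
d(Z|FF')&=d(Z|F)+I(Z;F'|F).
\end{aligned}\tag{14}$$
Thus deficits grow under conditioning and are superadditive: $d(Z,Z'|F)\ge d(Z|F)+d(Z'|F)$.

**Walsh coefficients.** For a vector $Z$ of $k$ signs and a nonempty $\mathcal T\subseteq[k]$, let $z_{\mathcal T}=\mathbb E\prod_{i\in\mathcal T}Z_i$. Then
$$\tfrac12\,z_{\mathcal T}^2\le(\ln2)\,d(Z)\le\sum_{\mathcal T'\ne\emptyset}z_{\mathcal T'}^2.\tag{15}$$
For the lower bound, replace one coordinate in $\mathcal T$ by the product over $\mathcal T$. This is a bijection, so $d(Z)\ge\phi(z_{\mathcal T})$, and (1) applies. For the upper bound, Jensen's inequality and Parseval's identity give
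$$d(Z)\le\log\Big(2^k\sum_zP(z)^2\Big)=\log\Big(1+\sum_{\mathcal T'\ne\emptyset}z_{\mathcal T'}^2\Big).$$

If all coefficients other than $z_{[k]}$ vanish, then $Z_1,\dots,Z_{k-1}$ are uniform and independent of the full product. In that case $d(Z)=\phi(z_{[k]})$.

## Appendix B: Proof of Lemma 3

Following the method of [14], we compare the series (1) term by term. Fix $k\ge1$ and put $s=1/(2k-1)$. Hölder's inequality gives
$$(x+y)^{2k}\le(\alpha x^{2k}+\beta y^{2k})\,(\alpha^{-s}+\beta^{-s})^{2k-1}.$$
The function $t\mapsto t^s$ is concave, so
$$\alpha^{-s}+\beta^{-s}\le2\Big(\frac{\alpha^{-1}+\beta^{-1}}2\Big)^s\le2^{1+s}.$$
Since $(1+s)(2k-1)=2k$, it follows that
$$\Big(\frac{x+y}2\Big)^{2k}\le\alpha x^{2k}+\beta y^{2k}.$$
The coefficients in (1) are positive, and summing over $k$ proves the lemma. ∎

## Appendix C: Proof of Lemma 4

Fix a p.m.f. of $(A^n,B^n)$ and define
$$\Theta=(\ln2)\sum_{\mathcal S}\pi(\mathcal S)\,d(G_{\mathcal S}),\qquad
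\Gamma=(\ln2)\Big[d(A^n)+\sum_{\mathcal S}\pi(\mathcal S)\,d(G_{\mathcal S},B_{\mathcal S^c})\Big].$$
By (14), $(\ln2)\Psi_n=(1+\kappa)\Theta-\kappa\Gamma$. As $\kappa\ge\frac13$, it suffices to show that $\Theta\le\Gamma/4$.

For nonempty $\mathcal T\subseteq[n]$ and $\mathcal Q\subseteq\mathcal T$, let
$$a_{\mathcal T}=\mathbb E\prod_{i\in\mathcal T}A_i,\qquad
c_{\mathcal Q,\mathcal T}=\mathbb E\Big[\prod_{i\in\mathcal Q}G_i\prod_{i\in\mathcal T\setminus\mathcal Q}B_i\Big],\qquad
g_{\mathcal T}=c_{\mathcal T,\mathcal T}.$$
The event $\mathcal T\subseteq\mathcal S$ has probability $\epsilon^{|\mathcal T|}$, so the upper bound in (15) gives
$$\Theta\le\sum_{\mathcal T\ne\emptyset}\epsilon^{|\mathcal T|}g_{\mathcal T}^2.\tag{16}$$

Since $n\epsilon\le\frac12$, we have $\pi(\mathcal Q)\ge\epsilon^{|\mathcal Q|}/2$. Apply the lower bound in (15) to $A^n$ and to $(G_{\mathcal Q},B_{\mathcal Q^c})$ to get
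$$|a_{\mathcal T}|\le2\sqrt\Gamma,\qquad\epsilon^{|\mathcal Q|/2}|c_{\mathcal Q,\mathcal T}|\le2\sqrt\Gamma.\tag{17}$$

Given $(A^n,B^n)$, the variables $2G_i-B_i$ are independent with means $A_i$. Expanding their product over $\mathcal T$ yields
$$a_{\mathcal T}=2^{|\mathcal T|}g_{\mathcal T}+\sum_{\mathcal Q\subsetneq\mathcal T}2^{|\mathcal Q|}(-1)^{|\mathcal T\setminus\mathcal Q|}c_{\mathcal Q,\mathcal T}.$$
Put $t=\sqrt\epsilon/2$. Solving for $g_{\mathcal T}$ and using (17),
$$\begin{aligned}
\epsilon^{|\mathcal T|/2}|g_{\mathcal T}|
&\le t^{|\mathcal T|}|a_{\mathcal T}|+\sum_{\mathcal Q\subsetneq\mathcal T}t^{|\mathcal T\setminus\mathcal Q|}\,\epsilon^{|\mathcal Q|/2}|c_{\mathcal Q,\mathcal T}|\\
&\le2\sqrt\Gamma\,\big[t+(1+t)^n-1\big]\le3n\sqrt{\epsilon\Gamma}.
\end{aligned}$$
The last step uses $(1+t)^n-1\le2nt$, which holds because $nt\le1$. Inserting this into (16) gives $\Theta\le9n^22^n\epsilon\,\Gamma\le\Gamma/4$. ∎
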